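\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}
\usepackage[title]{appendix}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{\operatorname{KL}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{ass}{Assumption}

\begin{document}

\title{On Convex Optimization over Wasserstein Balls:\\ Minimizers Overfit, Central Solutions Do Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The optimal value of a Wasserstein distributionally robust optimization problem is meant to certify the true cost of its solution. This holds once the ball contains the data-generating distribution, but the required radius suffers from the curse of dimensionality. We determine what happens at smaller radii if the loss is merely convex in $m$ decision variables. For the minimizer, the curse is unavoidable. Given $N$ samples in $\RR^n$, there is a convex problem with two decision variables whose minimizer violates its certificate at all radii below order $N^{-1/n}$, and no radius improves its true cost. The curse disappears if the minimizer is replaced with a central point of the set of decisions that robustly meet a cost target. For light-tailed data, such a point carries an exact certificate at a radius of order $\sqrt{m/N}$, which is optimal. The radius depends on the decision problem only through $m$. It involves no Lipschitz constant, bound on the loss, covering number or non-degeneracy parameter.
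\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an exponent $p\in[1,2]$ and a Polish space $X$ with metric $d$. For Borel probability measures $\mu,\mu'$ on $X$, let $W_p^p(\mu,\mu')$ be the least value of $\int d^p(x,x')\dd\pi(x,x')$ among all couplings $\pi$ of $\mu$ and $\mu'$. We write $\mathcal B_r(\mu)=\{\mu' : W_p(\mu',\mu)\le r\}$ for the Wasserstein ball of radius $r$ around $\mu$.

A decision $\theta\in\Theta\subseteq\RR^m$ incurs the loss $\ell(\theta,x)$, where $x$ follows an unknown distribution $\nu$ with finite $p$-th moment. The true cost of $\theta$ and the best true cost are
\[
L(\theta)=\int_X\ell(\theta,x)\dd\nu(x)\qquad\text{and}\qquad J^\star=\inf_{\theta\in\Theta}L(\theta).
\]
Given independent samples $\xi_1,\dots,\xi_N$ from $\nu$ with empirical measure $\nu_N$, distributionally robust optimization solves
\begin{equation}\label{opt:dro}
\begin{array}{l@{\quad}l}
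\displaystyle\mathop{\text{minimize}}_{\theta} & \displaystyle\sup_{\mu\in\mathcal B_r(\nu_N)}\int_X\ell(\theta,x)\dd\mu(x)\\[4mm]
\text{subject to} & \theta\in\Theta .
\end{array}
\end{equation}
We denote the optimal value of~\eqref{opt:dro} by $\hat J_r$, and we write $J_r(\mu)$ for the optimal value when the ball is centred at $\mu$ instead. Our only requirements on the decision problem are qualitative.

\begin{ass}\label{ass:loss}
The set $\Theta$ is compact and convex with non-empty interior, and $\ell$ is real-valued. For each $x$, the function $\ell(\cdot,x)$ is convex and lower semi-continuous. For each $\theta$, the function $\ell(\theta,\cdot)$ is upper semi-continuous and $\nu$-integrable, and there are $C_\theta>0$ and $x_0\in X$ with $\ell(\theta,x)\le C_\theta[1+d^p(x,x_0)]$ for all $x$.
\end{ass}

Yue, Kuhn and Wiesemann \cite[Theorem 2]{YKW} showed that on proper spaces, this growth condition is equivalent to finiteness of the supremum in~\eqref{opt:dro}. Our positive results also need a tail condition on the data, in which $\KL$ denotes relative entropy.

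\begin{ass}\label{ass:data}
There is a strictly increasing concave function $\omega:[0,\infty)\to[0,\infty)$ such that $W_p^p(\mu,\nu)\le\omega(\KL(\mu\,|\,\nu))$ whenever $\KL(\mu\,|\,\nu)<\infty$.
\end{ass}

If $p=1$, then Assumption~\ref{ass:data} holds with $\omega(h)=O(\sqrt h+h)$ for every distribution with a finite exponential moment. For Gaussian and strongly log-concave distributions in any dimension, it holds with $\omega(h)=(2\sigma^2h)^{p/2}$ for all $p\in[1,2]$. Appendix~\ref{app:transport} gives the precise statements.

A central reason for solving~\eqref{opt:dro} is the finite-sample guarantee of Mohajerin Esfahani and Kuhn \cite{MEK}: for a suitable radius, a minimizer $\hat\theta$ satisfies
\begin{equation}\label{eq:guarantee}
\PP\big[L(\hat\theta)\le\hat J_r\big]\ge1-\delta .
\end{equation}
Their radius is large enough for the ball to contain $\nu$, and it is therefore of order $N^{-1/n}$ if $X=\RR^n$ with $n\ge3$ and $p=1$. Radii of order $N^{-1/2}$ have since been justified asymptotically \cite{BKM,BMS}, for linear models \cite{SKE}, and under quantitative regularity conditions on the loss \cite{AIM,Gao,LM}. In the scenario approach to chance constraints, by contrast, convexity alone yields a guarantee that depends only on the number of decision variables \cite{CC}. We ask whether the same is true for Wasserstein balls. The answer is negative for the minimizer of~\eqref{opt:dro}, but it is affirmative for the optimal value and for suitably central decisions.

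Section~\ref{sec:minimizer} shows that~\eqref{eq:guarantee} requires a radius of order $N^{-1/n}$ already for $m=2$. Section~\ref{sec:central} introduces central solutions. Section~\ref{sec:guarantee} contains our main theorem, which certifies these solutions as soon as $r^p\ge4\,\omega(\Lambda/N)$ with $\Lambda=3m+6+\log(1/\delta)$. Section~\ref{sec:value} uses the robust optimal value as the certificate, bounds the excess cost and shows that the radius has the optimal order. Appendices~\ref{app:transport} and~\ref{app:convex} state the results on optimal transport and convex bodies that we use.

\section{Overfitting of the Minimizer}\label{sec:minimizer}

In this section $X=\RR^n$, and $d$ is induced by a norm $\|\cdot\|$. The relevant scale is the quantization error
\[
q_N=\inf_{S\subseteq\RR^n,\ 1\le|S|\le N}\left(\int_X\dist(x,S)^p\dd\nu(x)\right)^{1/p}.
\]
If $\nu$ has a density bounded by $D$ and the unit ball has volume $V$, then $N$ balls of radius $(2DVN)^{-1/n}$ carry at most half of the mass of $\nu$. Hence $q_N\ge\frac12(2DVN)^{-1/n}$.

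\begin{thm}[Overfitting of the Minimizer]\label{thm:overfit}
Let $\Theta$ be the Euclidean unit disc in $\RR^2$. For every $\nu$ with finite $p$-th moment, every $N$ and all $\delta,\epsilon\in(0,1)$, there is a continuous loss $\ell\ge0$ that satisfies Assumption~\ref{ass:loss} and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $J_s(\nu)\le(s+\epsilon)^p+\epsilon$ for all $s\ge0$, and in particular $J^\star\le2\epsilon$.
\item With probability at least $1-\delta$, problem~\eqref{opt:dro} has the same unique minimizer $\hat\theta$ for all $r>0$, and
\[
\hat J_r\le r^p+\epsilon,\qquad\text{whereas}\qquad L(\hat\theta)\ge[q_N-\epsilon]_+^p .
\]
\item If $p=1$, then $\ell(\theta,\cdot)$ is $(1+\epsilon)$-Lipschitz for every $\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
The loss consists of two terms. A tiny linear term steers the minimizer to a boundary point of the disc that identifies the sample. At this point, the second term charges the distance to the sample.

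By inner regularity, there are disjoint non-empty compact sets $C_1,\dots,C_M$ of diameter at most $\epsilon/2$ whose union has $\nu$-measure at least $1-\delta/N$. Choose $\rho\in(0,\epsilon/2]$ so that their closed $\rho$-neighbourhoods $D_1,\dots,D_M$ are disjoint, and let $h:\RR^n\to[0,1]$ be a Lipschitz function that equals $(N+1)^{-k}$ on $D_k$. For each vector $a$ of $M$ non-negative integers with sum $N$, put
\[
w_a=\frac1N\sum_{k=1}^Ma_k(N+1)^{-k},\qquad v_a=\frac{(1,w_a)}{\|(1,w_a)\|_2},\qquad f_a(x)=\dist\Big(x,\bigcup_{k:\,a_k>0}D_k\Big)^p .
\]
The numbers $w_a$ are distinct since expansions in base $N+1$ are unique. There is thus $\kappa\in[0,1)$ with $\langle v_a,v_{a'}\rangle\le\kappa$ for all $a\ne a'$. The function
\[
\beta_a(\theta)=\frac{[\langle v_a,\theta\rangle-\kappa]_+}{1-\kappa}
\]
is convex and maps $\Theta$ to $[0,1]$. It equals $1$ at $v_a$, and it vanishes at the origin and at every other $v_{a'}$.

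Let $f_0(x)=[\|x\|-R]_+^p$, where $R$ is so large that $\int f_0\dd\nu\le\epsilon^p$ and that $\|x\|\le R$ on every $D_k$. Choose $\eta>0$ with $\eta\le\min\{\rho^p,\epsilon/2\}$ and $\eta\operatorname{Lip}(h)\le\epsilon$, and define
\[
\ell(\theta,x)=\eta\,[2-\theta_1-\theta_2h(x)]+\max\Big\{f_0(x),\ \max_a\beta_a(\theta)f_a(x)\Big\}.
\]
This loss is continuous, non-negative and convex in $\theta$, and it satisfies Assumption~\ref{ass:loss} and~(iii). We have $\ell(0,\cdot)=2\eta+f_0$, and $f_0^{1/p}$ is $1$-Lipschitz. Minkowski's inequality therefore gives $\int f_0\dd\mu\le(s+\epsilon)^p$ for all $\mu\in\mathcal B_s(\nu)$, which proves~(i).

With probability at least $1-\delta$, all samples lie in $C_1\cup\dots\cup C_M$. Assume that this happens, and let $a_k$ be the number of samples in $C_k$. Then $w_a$ is the sample mean of $h$. For a distant point $y$, set $\alpha=r^p/(\|y\|+R)^p$. The measure $(1-\alpha)\nu_N+\alpha\delta_y$ belongs to $\mathcal B_r(\nu_N)$, and $\alpha f_0(y)\to r^p$ as $\|y\|\to\infty$. Consequently,
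\begin{equation}\label{eq:lower}
\sup_{\mu\in\mathcal B_r(\nu_N)}\int_X\ell(\theta,x)\dd\mu(x)\;\ge\;r^p+\eta\,[2-\theta_1-\theta_2w_a]\qquad\forall\theta\in\Theta .
\end{equation}

We claim that~\eqref{eq:lower} is tight at $\theta=v_a$. On the ball of radius $\rho$ around a sample $\xi_i$, the function $h$ is constant, and $f_0$ and $f_a$ vanish. Thus $\ell(v_a,y)=\ell(v_a,\xi_i)$ if $\|y-\xi_i\|\le\rho$. For all other $y$,
\[
\ell(v_a,y)-\ell(v_a,\xi_i)\;\le\;\eta+(\|y-\xi_i\|-\rho)^p\;\le\;\|y-\xi_i\|^p,
\]
because $\eta\le\rho^p$. Integrating against an optimal coupling shows that the worst-case cost of $v_a$ exceeds its sample average by at most $r^p$. This sample average is $\eta\,[2-\langle v_a,(1,w_a)\rangle]$, and the claim follows.

The right-hand side of~\eqref{eq:lower} has the unique minimizer $v_a$ over the disc. Hence $\hat\theta=v_a$ and $\hat J_r\le r^p+2\eta\le r^p+\epsilon$. Finally, every set $D_k$ with $a_k>0$ lies within distance $\epsilon$ of a sample, so that
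\[
L(v_a)^{1/p}\;\ge\;\left(\int_Xf_a\dd\nu\right)^{1/p}\;\ge\;q_N-\epsilon .\qedhere
\]
\end{proof}

Letting $\epsilon$ tend to zero, we see that no radius $r<q_N$ ensures~\eqref{eq:guarantee} for all convex losses, regardless of the confidence level. For $p=1$, $n\ge3$ and light-tailed distributions with bounded density, the radius of \cite{MEK} is therefore of the best possible order. Tuning the radius on the data does not help either, since the minimizer does not depend on it.

The loss in Theorem~\ref{thm:overfit} depends on $\nu$ and $N$, and its Lipschitz modulus in $\theta$ is enormous. The theorem is thus consistent with the covering arguments of \cite{Gao,LM}, and it shows that convexity cannot replace their quantitative hypotheses. Our construction builds on lower bounds for non-robust empirical risk minimization \cite{SSSS}. In particular, Feldman \cite{Feldman} placed convex bumps along a circle to show that bounded convex losses can overfit in two dimensions, and the sample is encoded in the decision in \cite{SSK}. What we add is that robustification fails to remove the overfitting at any radius. The escaping mass behind~\eqref{eq:lower} is the device used in \cite[Theorem 2]{YKW}.

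\section{Existence of Central Solutions}\label{sec:central}

We return to a general space $X$ and impose Assumption~\ref{ass:loss} from now on. Fix a cost target $c\in\RR$, and let
\[
\bar c=\inf_{\theta\in\Theta}\ \sup_{x\in X}\ \ell(\theta,x)\in\RR\cup\{+\infty\}.
\]
If $c\ge\bar c$, then by compactness and lower semi-continuity, some decision has a loss of at most $c$ under every outcome. The interesting case is therefore $c<\bar c$.

We describe the decisions that robustly meet the target in homogeneous coordinates. Consider the convex cone
\[
U=\{(t\theta,t):\theta\in\Theta,\ t>0\}\subseteq\RR^{m+1}.
\]
For $u=(t\theta,t)\in U$, we write $\theta(u)=\theta$ and define
\[
g_u(x)=\inf_{y\in X}\big\{t\,[c-\ell(\theta,y)]+d^p(x,y)\big\},\qquad G_\mu(u)=\int_Xg_u(x)\dd\mu(x).
\]
We abbreviate $G=G_\nu$ and $G_N=G_{\nu_N}$. The variable $t$ is the reciprocal of the usual dual multiplier of the Wasserstein constraint. The function $g_u$ is upper semi-continuous and has an integrable majorant, so $G$ and $G_N$ are well defined with values in $[-\infty,\infty)$. Since finite convex functions are continuous on open sets, $(u,x)\mapsto g_u(x)$ is jointly upper semi-continuous on $\operatorname{int}(U)\times X$. The boundary of $U$ has volume zero, so Tonelli's theorem applies to all volumes below.

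\begin{lem}\label{lem:basic}
Let $c<\bar c$, $\mu\in\{\nu,\nu_N\}$ and $u=(t\theta,t)\in U$.
\begin{enumerate}[label=(\roman*)]
\item $G_\mu$ is concave, $G_\mu(\alpha u)\ge\alpha G_\mu(u)$ for $\alpha\in(0,1]$, and $G(u)\le t\,[c-L(\theta)]$.
\item $\frac12g_u(x)\le g_{u/2}(x')+d^p(x,x')$ for all $x,x'\in X$.
\item For every $b>0$, the set $\{G_\mu\ge-b\}$ is bounded and has positive volume.
\item Let $s>0$. If $G_\mu(u)\ge s^p$, then the worst-case cost of $\theta$ over $\mathcal B_s(\mu)$ is at most $c$. Conversely, if $J_s(\mu)\le c$, then $\sup_UG_\mu\ge s^p$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $y$, the map $u\mapsto t\,[c-\ell(\theta,y)]$ is the perspective of a concave function. It is thus concave and positively homogeneous, which gives the first two claims of~(i). The third follows by choosing $y=x$ in the definition of $g_u(x)$. Part~(ii) follows from homogeneity and the inequality $d^p(x,y)\le2d^p(x',y)+2d^p(x,x')$, which holds since $p\le2$.

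For~(iii), pick $\eta>0$ with $c+\eta<\bar c$. The relatively open sets $\{\theta:\ell(\theta,y)>c+\eta\}$, $y\in X$, cover $\Theta$, and so do finitely many of them, indexed by $y_1,\dots,y_J$. Hence
\begin{equation}\label{eq:coercive}
G_\mu(u)\le D-\eta t,\qquad\text{where}\quad D=\int_X\max_jd^p(x,y_j)\dd\mu(x)<\infty,
\end{equation}
which proves boundedness. Next, take a full-dimensional simplex in $\Theta$. By convexity, a growth bound $\ell(\theta,y)\le C[1+d^p(y,x_0)]$ holds on this simplex with a common constant $C$. For $\theta$ in the simplex and $t\le1/(2C)$, we obtain $g_u(x)\ge t\,[c-C-2Cd^p(x,x_0)]$. Thus $G_\mu(u)\ge-b$ for all such $\theta$ and all sufficiently small $t$.

For~(iv), we apply Theorem~\ref{thm:duality} from Appendix~\ref{app:transport} with $\lambda=1/t$ to obtain
\begin{equation}\label{eq:dual}
\sup_{\mu'\in\mathcal B_s(\mu)}\int_X\ell(\theta,x)\dd\mu'(x)\;=\;c+\inf_{t>0}\frac{s^p-G_\mu(t\theta,t)}{t}.
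\end{equation}
This gives the first claim. If $J_s(\mu)\le c$, then for each $\epsilon\in(0,\eta/2]$ there is $u\in U$ with $G_\mu(u)\ge s^p-\epsilon t$. By~\eqref{eq:coercive}, this point has $t\le2D/\eta$. Letting $\epsilon\downarrow0$ gives the second claim.
\end{proof}

Suppose now that $\hat J_r\le c<\bar c$, and consider the data-dependent convex set
\begin{equation}\label{eq:K}
K=\{u\in U: G_N(u)\ge r^p/2\}.
\end{equation}
By Lemma~\ref{lem:basic}(iv), each $u\in K$ represents a decision that meets the target throughout the ball of radius $2^{-1/p}r$ around $\nu_N$. The same part provides a point $u_0$ with $G_N(u_0)\ge3r^p/4$. By concavity, $K$ contains $\frac34u_0+\frac14\{G_N\ge-r^p/4\}$. Part~(iii) now shows that $K$ is bounded and has positive volume.

\begin{defi}\label{def:central}
Let $\gamma\in(0,1)$ and $\hat J_r\le c<\bar c$. A point $u\in K$ is $\gamma$-central if every closed halfspace that contains $u$ contains at least the fraction $\gamma$ of the volume of $K$. We then call $\theta(u)$ a $\gamma$-central solution for the target $c$. For $c\ge\bar c$, this term refers to any $\theta$ with $\sup_x\ell(\theta,x)\le c$.
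\end{defi}

\begin{prop}[Existence of Central Solutions]\label{prop:central}
Let $\hat J_r\le c<\bar c$.
\begin{enumerate}[label=(\roman*)]
\item The centroid $\bar u$ of $K$ is $e^{-1}$-central.
\item For all $u\in K$ and $\epsilon\in(0,1)$, the point $(1-\epsilon)u+\epsilon\bar u$ is $e^{-1}\epsilon^{m+1}$-central.
\item Suppose that the closure of $K$ is a linear image of a compact convex set with a $\vartheta$-self-concordant barrier. Then the image of the minimizer of the barrier is $\frac12(\vartheta+2\sqrt\vartheta)^{-(m+1)}$-central.
\end{enumerate}
\end{prop}

\begin{proof}
Part~(i) is Theorem~\ref{thm:grunbaum} from Appendix~\ref{app:convex}. The point in~(ii) is the centroid of the subset $(1-\epsilon)u+\epsilon K$ of $K$, whose volume is $\epsilon^{m+1}\vol(K)$. For~(iii), the image of the ellipsoid from Theorem~\ref{thm:dikin} is an ellipsoid $E$ in the closure of $K$. It is centred at the given point, and its dilation by $\vartheta+2\sqrt\vartheta$ about this point contains $K$. Every halfspace that contains the centre contains at least half of $E$.
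\end{proof}

A description of $K$ arises from the standard dual reformulation of~\eqref{opt:dro} by dividing its constraints by the multiplier. For example, if $p=1$, $X=\RR^n$ and $\ell(\theta,x)=\max_j\{\langle a_j(\theta),x\rangle+b_j(\theta)\}$ with $a_j$ and $b_j$ affine, then
\[
K=\Big\{(t\theta,t)\in U:\ \frac tN\sum_{i=1}^N\ell(\theta,\xi_i)\le tc-\frac r2,\ \ \|t\,a_j(\theta)\|_*\le1\ \ \forall j\Big\}.
\]
The point in Proposition~\ref{prop:central}(iii) is the analytic centre of such a description, so finding it is a convex optimization problem. Target-based formulations over Wasserstein balls also appear in robust satisficing \cite{LSZ}, where one selects the decision that is least fragile rather than a central one.

\section{Out-of-Sample Guarantee for Central Solutions}\label{sec:guarantee}

From here on, Assumption~\ref{ass:data} is in force as well. We first control the deviations of $G_N$ from $G$ at a single point. The comparison is between $u$ and $u/2$, which is why no regularity of the loss is needed.

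\begin{lem}\label{lem:deviation}
Let $c<\bar c$, $\Lambda>0$, $z\ge b\ge\omega(\Lambda/N)$ and $u\in U$.
\begin{enumerate}[label=(\roman*)]
\item If $G(u/2)$ is finite, then $\PP\big[\frac12G_N(u)\ge G(u/2)+z\big]\le e^{-\Lambda z/b}$. Otherwise, $G_N(u)=-\infty$ for every sample.
\item If $G(u)$ is finite, then $\PP\big[G_N(u/2)\le\frac12G(u)-z\big]\le e^{-\Lambda z/b}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $G(u/2)=-\infty$, then integrating Lemma~\ref{lem:basic}(ii) over $x'\sim\nu$ shows that $g_u\equiv-\infty$.

Otherwise, let $A$ be the event in~(i) or~(ii). We may assume that $\PP[A]>0$, and we put $h=N^{-1}\log(1/\PP[A])$. Lemma~\ref{lem:marton} from Appendix~\ref{app:transport} couples a sample $\xi$ with a sample $\xi'$ that is conditioned on $A$ in such a way that $\Delta=\frac1N\sum_id^p(\xi_i,\xi_i')$ satisfies $\EE[\Delta]\le\omega(h)$. Write $G_N$ and $G_N'$ for the functions formed from $\xi$ and $\xi'$. In case~(i), Lemma~\ref{lem:basic}(ii) gives
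\[
G(u/2)+z\;\le\;\tfrac12G_N'(u)\;\le\;G_N(u/2)+\Delta,
\]
and in case~(ii) it gives
\[
\tfrac12G_N(u)\;\le\;G_N'(u/2)+\Delta\;\le\;\tfrac12G(u)-z+\Delta .
\]
Since $\EE[G_N]=G$ pointwise, taking expectations yields $z\le\omega(h)$ in both cases. As $z\ge\omega(\Lambda/N)$ and $\omega$ is strictly increasing, we have $h\ge\Lambda/N$. Concavity and non-negativity of $\omega$ then imply that $z\le\omega(h)\le(Nh/\Lambda)\,\omega(\Lambda/N)\le Nhb/\Lambda$. This is the claimed bound on $\PP[A]=e^{-Nh}$.
\end{proof}

We can now prove our main result.

\begin{thm}[Out-of-Sample Guarantee]\label{thm:main}
Fix $c\in\RR$ and $\gamma,\delta\in(0,1)$, and let
\begin{equation}\label{eq:radius}
r^p\ge4\,\omega\!\left(\frac\Lambda N\right),\qquad\text{where}\quad\Lambda=3m+5+\log\frac1{\gamma\delta}.
\end{equation}
With probability at least $1-\delta$, the following holds. If $\hat J_r\le c$, then every $\gamma$-central solution $\theta$ for the target $c$ satisfies $L(\theta)\le c$.
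\end{thm}

\begin{proof}
The claim is immediate if $c\ge\bar c$, so let $c<\bar c$. Put $k=m+1$ and $b=r^p/4$, so that $K=\{G_N\ge2b\}$. Consider the deterministic sets
\[
B=\{u\in U:L(\theta(u))>c\}\qquad\text{and}\qquad Q=\{u\in U:G(u)\ge-b\}.
\]
The cone $B$ represents the decisions that miss the target, and $Q$ serves as a unit of volume. By Lemma~\ref{lem:basic}(iii), $v=\vol(Q)$ is positive and finite. We will bound $\vol(K\cap B)$ from above and $\vol(K)$ from below by multiples of $v$. The unknown number $v$ cancels in the ratio, and with it all dependence on the loss.

We begin with the upper bound. Let $u\in B$. Then $u/2\in B$, and $G(u/2)\le0$ by Lemma~\ref{lem:basic}(i). Applying Lemma~\ref{lem:deviation}(i) with $z=b-G(u/2)$ gives
\[
\PP[u\in K]\le e^{-\Lambda}\,e^{\Lambda G(u/2)/b},
\]
and this bound remains valid if $G(u/2)=-\infty$. We integrate over $B$, substitute $2u$ for $u$ and use that $G\le0$ on $B$ to obtain
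\begin{align*}
\EE[\vol(K\cap B)]\;&\le\;2^ke^{-\Lambda}\int_Be^{\Lambda G(u)/b}\dd u\\
&=\;2^ke^{-\Lambda}\int_0^\infty\Lambda e^{-\Lambda w}\vol\big(B\cap\{G\ge-wb\}\big)\dd w .
\end{align*}
For $w\le1$, the set $\{G\ge-wb\}$ is contained in $Q$. For $w>1$ it is contained in $wQ$, because $G(u/w)\ge G(u)/w$. Its volume is therefore at most $(1+w^k)v$. Since $\Lambda\ge k$, we conclude that
\begin{equation}\label{eq:upper_volume}
\EE[\vol(K\cap B)]\;\le\;2^ke^{-\Lambda}\left(1+\frac{k!}{\Lambda^k}\right)v\;\le\;2^{k+1}e^{-\Lambda}v .
\end{equation}

We turn to the lower bound. Let $Q'=\{u\in Q:G_N(u/2)\ge-3b/2\}$. Lemma~\ref{lem:deviation}(ii) with $z=b$ shows that $\PP[u\notin Q']\le e^{-\Lambda}$ for each $u\in Q$. Thus $\EE[\vol(Q\setminus Q')]\le e^{-\Lambda}v$, and by Markov's inequality the event $E=\{\vol(Q')\ge v/2\}$ has probability at least $1-2e^{-\Lambda}$. If $\hat J_r\le c$, then $\sup_UG_N\ge4b$ by Lemma~\ref{lem:basic}(iv), so there is $u_0\in U$ with $G_N(u_0)\ge15b/4$. For every $u\in Q'$, concavity gives
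\[
G_N\Big(\frac23\,u_0+\frac13\cdot\frac u2\Big)\;\ge\;\frac23\cdot\frac{15b}4-\frac13\cdot\frac{3b}2\;=\;2b .
\]
Hence $K$ contains $\frac23u_0+\frac16Q'$, and
\begin{equation}\label{eq:lower_volume}
\vol(K)\ge\tfrac12\,6^{-k}v\qquad\text{on the event }E\cap\{\hat J_r\le c\}.
\end{equation}

Now define $\varphi=\vol(K\cap B)/\vol(K)$ if $\hat J_r\le c$ and $\varphi=0$ otherwise. We bound $\varphi$ by $1$ outside $E$ and use~\eqref{eq:upper_volume} and~\eqref{eq:lower_volume} on $E$. This gives
\begin{equation}\label{eq:fraction}
\EE[\varphi]\;\le\;2e^{-\Lambda}+4\cdot12^ke^{-\Lambda}\;\le\;5\cdot12^{m+1}e^{-3m-5}\,\gamma\delta\;\le\;\gamma\delta,
\end{equation}
where the last step uses $12\le e^3$ and $60\le e^5$.

Finally, suppose that $\hat J_r\le c$ and that some $\gamma$-central point $u$ belongs to $B$. The set $U\setminus B$ is convex because $L$ is convex. There is thus a closed halfspace that contains $u$ and whose interior does not meet $U\setminus B$. By centrality, $\varphi\ge\gamma$. By~\eqref{eq:fraction} and Markov's inequality, this happens with probability at most $\delta$.
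\end{proof}

For the centroid of $K$, Theorem~\ref{thm:main} applies with $\Lambda=3m+6+\log(1/\delta)$. Condition~\eqref{eq:radius} is then met by
\[
r=\operatorname{diam}(X)\sqrt{\frac{8\Lambda}N}\qquad\text{or by}\qquad r=4^{1/p}\sigma\sqrt{\frac{2\Lambda}N}.
\]
The first choice is valid for $p=1$ and every distribution on a bounded space. The second is valid for $p\in[1,2]$ and every distribution with $\omega(h)=(2\sigma^2h)^{p/2}$. The analytic centre increases $\Lambda$ by $O(m\log(2\vartheta))$. An arbitrary point of $K$ becomes certified after an $\epsilon$-step towards the centroid, at the price of adding $(m+1)\log(1/\epsilon)$ to $\Lambda$. Inequality~\eqref{eq:fraction} also certifies a point drawn uniformly from $K$. By a union bound, the theorem holds simultaneously for $M$ convex problems if we add $\log M$ to $\Lambda$. This covers mixed-binary decisions as well as finite lists of targets.

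The closest earlier guarantees are the following. Gao \cite{Gao} brought transport-entropy inequalities to this problem, and Lemma~\ref{lem:deviation} is a relative of his Theorem~1. His Corollaries~2 and~3 require Lipschitz dependence on $\theta$ and Lipschitz continuity or smoothness in $x$, and they include residual terms. Exact guarantees at radii of order $N^{-1/2}$ are due to Azizian, Iutzeler and Malick \cite{AIM} and to Le and Malick \cite{LM}. The latter assume a compact space $X$, a finite Dudley entropy and a positive critical radius. Their radius involves the range of the loss, its entropy and a lower bound on the dual multiplier. These results hold for all decisions at once and do not need convexity. By Theorem~\ref{thm:overfit}, no such uniform statement is possible under our hypotheses. A different route is taken in \cite{FCHW}, where the Wasserstein distance is replaced with a metric tailored to the loss.

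Two ideas in our proof have precedents. Measuring volume against a set defined by the true distribution resembles the localized priors of Catoni \cite{Catoni}. For convex losses of bounded range, random walk and centre of gravity methods are known to generalize without a Lipschitz condition \cite{FGV}. Theorem~\ref{thm:main} needs no bound on the range, since the homogenizing variable $t$ finds the scale of the loss.

\section{Certification by the Optimal Value}\label{sec:value}

We first deduce that the optimal value of~\eqref{opt:dro} is a valid upper bound on $J^\star$, even in problems whose minimizer overfits.

\begin{cor}\label{cor:value}
If $r$ satisfies~\eqref{eq:radius} with $\gamma=e^{-1}$, then $\PP[J^\star\le\hat J_r]\ge1-\delta$.
\end{cor}

\begin{proof}
Let $c<J^\star$. Then no decision satisfies $L(\theta)\le c$, while an $e^{-1}$-central solution exists whenever $\hat J_r\le c$. Theorem~\ref{thm:main} thus gives $\PP[\hat J_r\le c]\le\delta$. Now let $c\uparrow J^\star$.
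\end{proof}

The target in Theorem~\ref{thm:main} must not depend on the sample. One remedy is to round $\hat J_r$ up to a prescribed finite list of targets. Another, which involves no rounding, is to compute the target from one half of the data and the decision from the other half.

\begin{thm}[Certificate and Excess Cost]\label{thm:split}
Let $r$ satisfy~\eqref{eq:radius}, and let $\hat J'_{3r}$ be the optimal value of~\eqref{opt:dro} at radius $3r$ for a second, independent sample of size $N$. With probability at least $1-2\delta$, we have $\hat J_r\le\hat J'_{3r}$, and every $\gamma$-central solution $\theta$ for the target $\hat J'_{3r}$ satisfies
\[
L(\theta)\;\le\;\hat J'_{3r}\;\le\;J_{7r}(\nu).
\]
In particular, if $\theta^\star$ minimizes $L$ and $\ell(\theta^\star,\cdot)$ is $M$-Lipschitz, then $L(\theta)\le J^\star+7Mr$.
\end{thm}

\begin{proof}
For $\xi,\xi'\in X^N$, let $d_N(\xi,\xi')=(\frac1N\sum_id^p(\xi_i,\xi_i'))^{1/p}$. This quantity bounds the Wasserstein distance between the two empirical measures, so the triangle inequality yields
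\begin{equation}\label{eq:shift}
\hat J_s(\xi')\le\hat J_{s+d_N(\xi,\xi')}(\xi)\qquad\forall s>0 .
\end{equation}
By Theorem~\ref{thm:duality}, $\hat J_s$ is finite and concave in $s^p$. It is therefore continuous in $s>0$ and, by~\eqref{eq:shift}, continuous in the sample.

Put $b=r^p/4$, let $c_0$ be a median of $\hat J_{2r}$, and consider the events $A=\{\hat J_{2r}\le c_0\}$ and $A'=\{\hat J_r>c_0\}$. By~\eqref{eq:shift}, we have $d_N(\xi,\xi')>r$ for all $\xi\in A$ and $\xi'\in A'$. Suppose that $\PP[A']>e^{-\Lambda}$, and note that $\PP[A]\ge\frac12>e^{-\Lambda}$. By Lemma~\ref{lem:marton}, each of the two conditioned samples can be coupled with an unconditioned sample at an expected cost $\EE[d_N^p]\le b$. We glue the two couplings along the unconditioned sample. Minkowski's inequality then gives random points $\xi\in A$ and $\xi'\in A'$ with
\[
\EE[d_N^p(\xi,\xi')]^{1/p}\le2b^{1/p}\le r,
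\]
which is a contradiction. Hence $\PP[\hat J_r>c_0]\le e^{-\Lambda}$. The same argument for the events $\{\hat J_{2r}\ge c_0\}$ and $\{\hat J_{3r}<c_0\}$ shows that $\PP[\hat J'_{3r}<c_0]\le e^{-\Lambda}$. Thus $\hat J_r\le\hat J'_{3r}$ outside an event of probability $2e^{-\Lambda}$.

Conditionally on the second sample, the target $\hat J'_{3r}$ is deterministic. Theorem~\ref{thm:main} therefore yields $L(\theta)\le\hat J'_{3r}$ outside a further event of probability $\delta$.

For the last inequality, take $c=J_{7r}(\nu)$. If $c\ge\bar c$, there is nothing to prove since $\hat J'_{3r}\le\bar c$. Otherwise, Lemma~\ref{lem:basic}(iv) gives $\sup_UG\ge(7r)^p>2(3r)^p+2b$. Fix $u\in U$ with $G(u)\ge2(3r)^p+2b$. By Lemma~\ref{lem:deviation}(ii), the second sample satisfies $G_N(u/2)\ge(3r)^p$ with probability at least $1-e^{-\Lambda}$, and then $\hat J'_{3r}\le c$ by Lemma~\ref{lem:basic}(iv). The total failure probability is at most $\delta+3e^{-\Lambda}\le2\delta$. The final claim holds because $W_1\le W_p$ implies $J_{7r}(\nu)\le L(\theta^\star)+7Mr$.
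\end{proof}

The bound on the excess cost involves the loss at the optimal decision only. For a direct comparison, take $p=1$, a standard Gaussian distribution on $\RR^n$ and the loss of Theorem~\ref{thm:overfit} with $\epsilon$ small. The minimizer has an excess cost of order at least $N^{-1/n}$ at every radius. By Theorems~\ref{thm:overfit}(i) and~\ref{thm:split}, the centroid solution of the same problem has an excess cost of $O(N^{-1/2})$, with a constant that does not depend on $n$.

Corollary~\ref{cor:value} also shows that the ball contains distributions under which the true optimal decision is optimal up to any prescribed tolerance.

\begin{cor}\label{cor:coverage}
Assume in addition that $\ell$ is continuous in $x$ and that $|\ell(\theta,x)|\le C[1+d^p(x,x_0)]$ on $\Theta\times X$ for some $C$. Let $\theta^\star$ minimize $L$, and let $r$ satisfy~\eqref{eq:radius} with $\gamma=e^{-1}$. With probability at least $1-\delta$, for every $\epsilon>0$ there is $\mu\in\mathcal B_r(\nu_N)$ under which $\theta^\star$ is $\epsilon$-optimal.
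\end{cor}

\begin{proof}
The loss $\ell'(\theta,x)=\ell(\theta,x)-\ell(\theta^\star,x)$ satisfies Assumption~\ref{ass:loss}, and its best true cost is $0$. By Corollary~\ref{cor:value}, $\inf_\theta\sup_\mu\int\ell'(\theta,x)\dd\mu(x)\ge0$ with probability at least $1-\delta$, where $\mu$ ranges over $\mathcal B_r(\nu_N)$. The integral is affine in $\mu$ and convex in $\theta$, and it is lower semi-continuous in $\theta$ by Fatou's lemma. As $\Theta$ is compact and the ball is convex, Fan's minimax theorem \cite[Theorem 2]{Fan} allows us to interchange the infimum and the supremum. This is the claim.
\end{proof}

Blanchet, Kang and Murthy \cite{BKM} proposed to select the radius by this coverage criterion, and they determined the radius asymptotically under smoothness conditions; see also \cite{BMS}. Corollary~\ref{cor:coverage} gives a valid radius for every sample size and without smoothness.

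It remains to check that the order of our radius cannot be reduced by any method of selecting the decision.

\begin{obs}\label{obs:tight}
Let $X=\RR^m$ be Euclidean, let $\nu$ be Gaussian with mean zero and covariance $\sigma^2I$, let $\Theta$ be the unit ball, and let $\ell(\theta,x)=\langle\theta,x\rangle$. If some data-dependent decision $\theta$ satisfies $\PP[L(\theta)\le\hat J_r]\ge1-\delta$, then $Nr^2/\sigma^2$ is at least the $(1-\delta)$-quantile of the $\chi^2$-distribution with $m$ degrees of freedom.
\end{obs}

\begin{proof}
Let $\bar\xi$ be the sample mean. The worst-case cost of $\theta$ is $\langle\theta,\bar\xi\rangle+r\|\theta\|_2$, so $\hat J_r=-[\|\bar\xi\|_2-r]_+$. Since $L\equiv0$, the inequality $L(\theta)\le\hat J_r$ holds exactly when $\|\bar\xi\|_2\le r$. Finally, $N\|\bar\xi\|_2^2/\sigma^2$ follows the stated distribution.
\end{proof}

For $\delta\le1/2$, this quantile is of order $m+\log(1/\delta)$. The radius $\sigma\sqrt{(m+\log(1/\delta))/N}$ is therefore optimal up to a universal factor, which we have not tried to minimize. We leave open whether the centroid solution can be certified by the unrounded optimal value of the same sample.

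\begin{appendices}

\section{Auxiliary Results on Optimal Transport}\label{app:transport}

The following duality theorem is taken from \cite[Theorem 1]{BM}; see also \cite{GK}.

\begin{thm}[Strong Duality]\label{thm:duality}
Let $\mu$ have a finite $p$-th moment, let $s>0$, and let $f:X\to\RR$ be upper semi-continuous and $\mu$-integrable with $f\le C[1+d^p(\cdot,x_0)]$ for some $C$. Then
\[
\sup_{\mu'\in\mathcal B_s(\mu)}\int_Xf\dd\mu'\;=\;\inf_{\lambda>0}\left\{\lambda s^p+\int_X\sup_{y\in X}\big[f(y)-\lambda d^p(x,y)\big]\dd\mu(x)\right\}.
\]
\end{thm}

The cited statement also allows $\lambda=0$. This makes no difference, since the expression in braces is at most $\lambda s^p+\sup f$.

The next lemma is Marton's coupling argument \cite{Marton}.

\begin{lem}\label{lem:marton}
Let Assumption~\ref{ass:data} hold, and let $A\subseteq X^N$ be a Borel set with $\nu^N(A)>0$. There is a coupling of $\xi\sim\nu^N$ and $\xi'\sim\nu^N(\,\cdot\,|A)$ with
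\[
\EE\Big[\frac1N\sum_{i=1}^Nd^p(\xi_i,\xi_i')\Big]\;\le\;\omega\Big(\frac1N\log\frac1{\nu^N(A)}\Big).
\]
\end{lem}

\begin{proof}
Let $\mu_i$ be the conditional law of $\xi_i'$ given $\xi_1',\dots,\xi_{i-1}'$. Given the previous pairs, draw $(\xi_i,\xi_i')$ from an optimal coupling of $\nu$ and $\mu_i$, chosen measurably \cite[Corollary 5.22]{Villani}. The two sequences have the required laws, and $\EE[d^p(\xi_i,\xi_i')]\le\EE[\omega(\KL(\mu_i\,|\,\nu))]$. The chain rule for relative entropy gives $\sum_i\EE[\KL(\mu_i\,|\,\nu)]=\log(1/\nu^N(A))$, and Jensen's inequality completes the proof.
\end{proof}

Assumption~\ref{ass:data} is known to hold in the following cases.
\begin{enumerate}[label=(\roman*)]
\item If $0<\operatorname{diam}(X)<\infty$, then Pinsker's inequality gives $\omega(h)=\operatorname{diam}(X)^p\sqrt{h/2}$.
\item If $p=1$ and $I=\int e^{\alpha d(x,x_0)}\dd\nu(x)<\infty$ for some $\alpha>0$, then one can take $\omega(h)=\frac2\alpha(\frac32+\log I)(h+\sqrt{h/2})$ \cite[Corollary 2.3]{BV}. This includes the light-tailed distributions of \cite{MEK}.
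\item If $X=\RR^n$ is Euclidean and $\nu$ has a density $e^{-V}$ with $\nabla^2V\succeq\sigma^{-2}I$, then Talagrand's inequality \cite{OV,Talagrand} and $W_p\le W_2$ give $\omega(h)=(2\sigma^2h)^{p/2}$.
\end{enumerate}

\section{Central Points of Convex Bodies}\label{app:convex}

Proposition~\ref{prop:central} rests on two classical facts, which can be found in \cite{Grunbaum} and \cite[Theorem 4.2.6]{Nesterov}, respectively.

\begin{thm}[Gr\"unbaum's Inequality]\label{thm:grunbaum}
Let $K\subseteq\RR^k$ be bounded and convex with positive volume. Every closed halfspace that contains the centroid of $K$ contains at least the fraction $(k/(k+1))^k\ge e^{-1}$ of its volume.
\end{thm}

\begin{thm}[Analytic Centre]\label{thm:dikin}
Let $F$ be a $\vartheta$-self-concordant barrier for a compact convex set $S$ with non-empty interior, and let $z^\star$ minimize $F$. The ellipsoid
\[
\{z:\langle\nabla^2F(z^\star)(z-z^\star),z-z^\star\rangle\le1\}
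\]
is contained in $S$, and its dilation about $z^\star$ by the factor $\vartheta+2\sqrt\vartheta$ contains $S$.
\end{thm}

\end{appendices}

\begin{thebibliography}{99}

\bibitem{AIM} W.~Azizian, F.~Iutzeler, and J.~Malick. Exact generalization guarantees for (regularized) Wasserstein distributionally robust models. In \emph{Advances in Neural Information Processing Systems}, 2023.

\bibitem{BKM} J.~Blanchet, Y.~Kang, and K.~Murthy. Robust Wasserstein profile inference and applications to machine learning. \emph{Journal of Applied Probability}, 56(3):830--857, 2019.

\bibitem{BM} J.~Blanchet and K.~Murthy. Quantifying distributional model risk via optimal transport. \emph{Mathematics of Operations Research}, 44(2):565--600, 2019.

\bibitem{BMS} J.~Blanchet, K.~Murthy, and N.~Si. Confidence regions in Wasserstein distributionally robust estimation. \emph{Biometrika}, 109(2):295--315, 2022.

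\bibitem{BV} F.~Bolley and C.~Villani. Weighted Csisz\'ar--Kullback--Pinsker inequalities and applications to transportation inequalities. \emph{Annales de la Facult\'e des Sciences de Toulouse}, 14(3):331--352, 2005.

\bibitem{CC} G.~C. Calafiore and M.~C. Campi. The scenario approach to robust control design. \emph{IEEE Transactions on Automatic Control}, 51(5):742--753, 2006.

\bibitem{Catoni} O.~Catoni. \emph{PAC-Bayesian Supervised Classification}. Institute of Mathematical Statistics, 2007.

\bibitem{Fan} K.~Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences}, 39(1):42--47, 1953.

\bibitem{FCHW} L.~Fang, J.~Cheng, G.~A. Hanasusanto, and Y.~Wang. Distributionally robust optimization via targeted integral probability metrics for general data processes. arXiv:2607.05731, 2026.

\bibitem{Feldman} V.~Feldman. Generalization of ERM in stochastic convex optimization: The dimension strikes back. In \emph{Advances in Neural Information Processing Systems}, 2016.

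\bibitem{FGV} V.~Feldman, C.~Guzm\'an, and S.~Vempala. Statistical query algorithms for mean vector estimation and stochastic convex optimization. \emph{Mathematics of Operations Research}, 46(3):912--945, 2021.

\bibitem{Gao} R.~Gao. Finite-sample guarantees for Wasserstein distributionally robust optimization: Breaking the curse of dimensionality. \emph{Operations Research}, 71(6):2291--2306, 2023.

\bibitem{GK} R.~Gao and A.~Kleywegt. Distributionally robust stochastic optimization with Wasserstein distance. \emph{Mathematics of Operations Research}, 48(2):603--655, 2023.

\bibitem{Grunbaum} B.~Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific Journal of Mathematics}, 10(4):1257--1261, 1960.

\bibitem{LM} T.~Le and J.~Malick. Universal generalization guarantees for Wasserstein distributionally robust models. In \emph{International Conference on Learning Representations}, 2025.

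\bibitem{LSZ} D.~Z. Long, M.~Sim, and M.~Zhou. Robust satisficing. \emph{Operations Research}, 71(1):61--82, 2023.

\bibitem{Marton} K.~Marton. Bounding $\bar d$-distance by informational divergence: A method to prove measure concentration. \emph{Annals of Probability}, 24(2):857--866, 1996.

\bibitem{MEK} P.~Mohajerin Esfahani and D.~Kuhn. Data-driven distributionally robust optimization using the Wasserstein metric: Performance guarantees and tractable reformulations. \emph{Mathematical Programming}, 171:115--166, 2018.

\bibitem{Nesterov} Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem{OV} F.~Otto and C.~Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{Journal of Functional Analysis}, 173(2):361--400, 2000.

\bibitem{SSK} M.~Schliserman, U.~Sherman, and T.~Koren. The dimension strikes back with gradients: Generalization of gradient methods in stochastic convex optimization. In \emph{Algorithmic Learning Theory}, 2025.

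\bibitem{SKE} S.~Shafieezadeh-Abadeh, D.~Kuhn, and P.~Mohajerin Esfahani. Regularization via mass transportation. \emph{Journal of Machine Learning Research}, 20(103):1--68, 2019.

\bibitem{SSSS} S.~Shalev-Shwartz, O.~Shamir, N.~Srebro, and K.~Sridharan. Stochastic convex optimization. In \emph{Conference on Learning Theory}, 2009.

\bibitem{Talagrand} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geometric and Functional Analysis}, 6(3):587--600, 1996.

\bibitem{Villani} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{YKW} M.-C. Yue, D.~Kuhn, and W.~Wiesemann. On linear optimization over Wasserstein balls. \emph{Mathematical Programming}, 195:1107--1122, 2022.

\end{thebibliography}

\end{document}
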